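\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,array,enumerate}

\title{A Schur form proof of the homotopy classification \\
of $J$-hermitian Fredholm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\FH}{{\mathbb F}{\mathbb H}}
\newcommand{\GU}{{\mathbb G}{\mathbb U}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
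\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\maketitle

\begin{abstract}
Schulz-Baldes and Villegas-Blas classified the $J$-hermitian $\RM$-Fredholm operators on
complex and Real Krein spaces up to homotopy. This note gives a short proof which covers all
five symmetry classes at once. An orthogonal block triangular form shows that one straight line
joins any such operator to a skew-adjoint model whose kernel carries the Krein inertia. The
invariance and completeness of the signatures follow, as does an explicit strong deformation
retraction onto the classifying spaces of Atiyah and Singer. The same form shows that the known
invariants of essentially gapped $J$-unitaries are complete.
\end{abstract}

\section{Introduction}
\label{sec-intro}

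Let $J$ be a selfadjoint unitary on a Hilbert space $\Kk$. A bounded operator $H$ with $H^*=JHJ$
is called $J$-hermitian, and it is called $\RM$-Fredholm if its essential spectrum avoids the
real axis. The generalized eigenvectors for the real eigenvalues then span a finite dimensional
space, and the signature of $J$ on this space is the global Krein signature of $H$. The main
result of Schulz-Baldes and Villegas-Blas \cite{SV} says that this integer determines the
connected component of $H$, and that the set of all such $H$ retracts onto the Fredholm
operators. With one of four kinds of Real symmetry, the components are labelled by $\ZM$,
$\ZM_2$, $2\,\ZM$ or a point, and the retract is one of the classifying spaces of \cite{AS}.
These statements are Theorems~3, 4, 5, 7 and Corollary~1 in the arXiv version of \cite{SV}. All
of them are proved below (Section~\ref{sec-statement} and Theorem~\ref{theo-main}).

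\vspace{.2cm}

The proof in \cite{SV}, which builds on \cite{SB}, appears to be the only one in the literature.
It derives the invariance from Krein's stability theorem and a list of generic bifurcations. For
the connectedness, it flattens the spectrum, reduces the kernel by a perturbation designed
separately for each symmetry class, and parametrizes the resulting Fredholm pair of Lagrangian
subspaces by unitaries. This pair is then rotated into orthogonal position, which in two of the
classes requires factorizations of unitaries.

\vspace{.2cm}

Here these steps are replaced by one observation (Lemma~\ref{lem-Schur}). If $\Ee$ is the spectral
subspace of $H$ for the upper half-plane, then $\Kk=\Ee\oplus\Nn\oplus J\Ee$ orthogonally, with
$\Nn$ finite dimensional, and $H$ is upper triangular. Hence the segment from $H$ to
$\diag(\imath,0,-\imath)$ is $\RM$-Fredholm. The Krein inertia is the inertia of $J$ on $\Nn$,
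and removing $k$ dimensions from $\Ee$ adds $(k,k)$ to it. This count gives both the invariance
and the completeness of the signatures. The proof uses only basic Fredholm theory, Riesz
projections and the spectral theorem. It takes no result from \cite{SV,SB} and does not assume
that the components of the classifying spaces are known. Moreover, while the homotopies of
\cite{SV} are constructed for one operator at a time, the retraction \eqref{eq-retraction} is
continuous in $H$ and fixes the retract pointwise.

\vspace{.2cm}

Several ingredients have been used before. The triangular form is an operator version of the
Hamiltonian Schur form of Paige and Van Loan \cite{PV}; for triangular representations on Krein
spaces see also \cite{Nak}. Counting kernels modulo trivial summands goes back to
\cite{ABS,AS}, and moving a spectral cut away from the eigenvalues is familiar from spectral flow
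\cite{Phi}. Without $J$, the homotopy type of the essentially hyperbolic operators was determined
by Garrisi \cite{Gar} through the Calkin algebra. Matrices with no spectrum on a line can be
deformed to (skew-)hermitian ones with their symmetries preserved, by first flattening the
spectrum and then hermitizing \cite{KSUS,AGU,Shi}, and the orthogonal projection onto the range
of a Riesz projection is used for line-gapped operators in \cite{CKS}. A line gap excludes
the eigenvalues from which the Krein signature is computed.

\vspace{.2cm}

Section~\ref{sec-unitaries} is a supplement and is not needed for Theorem~\ref{theo-main}. It
applies the triangular form to essentially $\SM^1$-gapped $J$-unitaries and shows that their
invariants label the components (Theorem~\ref{theo-unitary}), a question left open in \cite{SV}.

\section{Invariants for $J$-hermitians on complex and Real Krein spaces}
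\label{sec-hermitians}

Throughout, $\Kk$ is a separable complex Hilbert space, $J=J^*=J^{-1}$, $\Kk_\pm=\Ker(J\mp\one)$
and $N_\pm=\dim(\Kk_\pm)$. Operators carry the norm topology. A Real structure of kind
$(\eta,\tau)\in\{-1,1\}^2$ is an antiunitary $\Theta$ with
$$
\Theta^2\;=\;\eta\,\one\;,\qquad \Theta J\;=\;\tau\,J\Theta\;.
$$
In the notation of \cite{SV}, $\Theta v=S\,\overline{v}$. In the complex case there is no Real
structure, and every condition involving $\Theta$ is to be omitted. Set $\kappa=2$ if $\eta=-1$,
and $\kappa=1$ in all other cases. The inertia of a subspace is the pair formed by the numbers of
positive and negative squares of the form $\langle v,Jw\rangle$ on it. For a closed $J$-invariant
subspace $\Vv$, this is $(\dim(\Vv\cap\Kk_+),\dim(\Vv\cap\Kk_-))$.

\subsection{Fredholm property, signatures and the classification}
\label{sec-statement}

\begin{defini}
Let $\HM$ be the real vector space of all $H\in\BM(\Kk)$ with $H^*=JHJ$ and $\Theta H=-H\Theta$.
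Let $\Oo$ be the set of all $A\in\BM(\Kk)$ such that $A-\lambda$ is Fredholm for every
$\lambda\in\RM$. Then $\FH=\HM\cap\Oo$.
\end{defini}

Like the set of Fredholm operators, $\Oo$ is open and stable under finite rank perturbations. In
particular, the segment between two elements of $\FH$ with finite rank difference lies in $\FH$.
The function
$$
d(A)\;=\;\min\{1,\dist(A,\BM(\Kk)\setminus\Oo)\}
$$
is continuous, and positive on $\Oo$. For $H\in\FH$, the operator $H-z$ is Fredholm on the strip
$|\Im m(z)|<d(H)$ and invertible for large $|z|$. The analytic Fredholm theorem
\cite[Theorem~XVII.2.1]{GGK} states that if $H-z$ is Fredholm on a connected open set and
invertible at one of its points, then the spectrum in this set consists of isolated eigenvalues
of finite algebraic multiplicity. Thus, for $0\leq y<d(H)$, the spectrum of $H$ in
$|\Im m(z)|\leq y$ consists of finitely many such eigenvalues. The case $y=0$ is Theorem~3 of
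\cite{SV}.

\vspace{.2cm}

Let $P_\Delta$ be the Riesz projection of $H$ for a relatively open and closed subset $\Delta$ of
its spectrum. The two symmetries of $H$, inserted in the contour integral, give
\begin{equation}
\label{eq-Riesz}
P_\Delta^*\;=\;J\,P_{\overline{\Delta}}\,J\;,
\qquad
\Theta\,P_\Delta\;=\;P_{-\overline{\Delta}}\,\Theta\;.
\end{equation}

\begin{defini}
For $H\in\FH$, let $\nu(H)=(\nu_+,\nu_-)$ be the inertia of the spectral subspace $\Ee_\RM$ of
the real spectrum. Set $\Inv(H)=\Inv(\nu(H))$, where
$$
\Inv(n_+,n_-)\;=\;
\begin{cases}
n_+-n_- & \text{in the complex case and for }\tau=1\;,\\
n_+\bmod\kappa & \text{for }\tau=-1\;.
\end{cases}
$$
\end{defini}

By \eqref{eq-Riesz}, the generalized eigenspaces of distinct real eigenvalues are $J$-orthogonal.
So $\nu_+-\nu_-$ is the sum of their Krein signatures, which is the global signature $\Sig(H)$
of \cite{SV}. For $\tau=-1$, Lemmas~\ref{lem-blocks} and \ref{lem-Schur} give
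$\nu_+=\nu_-=\frac12\dim(\Ee_\RM)$. For the kind $(-1,-1)$, $\Inv(H)$ is therefore the invariant
$\Sig_2(H)=\frac12\dim(\Ee_\RM)\bmod 2$ of \cite{SV}.

\begin{theo}
\label{theo-main}
Let the Krein space be complex, or Real of any kind.
\begin{enumerate}[{\rm (i)}]
\item $\Inv$ is locally constant on $\FH$, and its level sets are path connected.
\item The skew-adjoint elements of $\FH$ form a strong deformation retract of $\FH$.
\item For $N_+=N_-=\infty$, the values of $\Inv$ and the retract are as follows, where $\FM_j$
denotes the classifying spaces of {\rm \cite{AS}}.
\end{enumerate}
\begin{center}
{\rm
\begin{tabular}{|c||c|c|l|}
\hline
$(\eta,\tau)$ & $\Inv$ & Values & Retract \\
\hline\hline
complex & $\Sig$ & $\ZM$ & complex Fredholm operators \\
\hline
$(1,1)$ & $\Sig$ & $\ZM$ & real Fredholm operators, $\FM_0$ \\
\hline
$(-1,-1)$ & $\Sig_2$ & $\ZM_2$ & antisymmetric Fredholm operators, $\FM_2$ \\
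\hline
$(-1,1)$ & $\Sig$ & $2\,\ZM$ & quaternionic Fredholm operators, $\FM_4$ \\
\hline
$(1,-1)$ & $0$ & $\{0\}$ & symmetric Fredholm operators, $\FM_6$ \\
\hline
\end{tabular}
}
\end{center}
\end{theo}

Section~\ref{sec-models} classifies a family of model operators. Section~\ref{sec-Schur} reduces
item (i) to these models, and Section~\ref{sec-retract} proves (ii) and (iii).

\subsection{Isotropic subspaces and model operators}
\label{sec-models}

The first lemma recalls the standard normal form of an antiunitary. Let us call a
$\Theta$-invariant subspace of dimension $\kappa$ a block.

\begin{lemma}
\label{lem-blocks}
Let $\Vv,\Vv'\subset\Kk$ be closed and $\Theta$-invariant.
\begin{enumerate}[{\rm (i)}]
\item $\Vv$ is an orthogonal sum of blocks. If $\dim(\Vv)=\dim(\Vv')$, there is a unitary
$\Vv\to\Vv'$ commuting with $\Theta$.
\item Let $\Vv,\Vv'$ also be $J$-invariant, with finite inertia $n,n'$. If $n=n'$, there is a
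unitary $\Vv\to\Vv'$ commuting with $\Theta$ and $J$. One has $n_\pm\in\kappa\ZM$ for $\tau=1$
and $n_+=n_-$ for $\tau=-1$. Consequently, in all five cases,
\begin{equation}
\label{eq-Inv}
\Inv(n)=\Inv(n')
\quad\Longleftrightarrow\quad
n'-n=(k,k)\;\text{ for some }k\in\kappa\ZM\;.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent {\bf Proof.} (i) Let $v\in\Vv$ be a unit vector. For $\eta=1$, one of $v+\Theta v$ and
$\imath(v-\Theta v)$ is a non-zero fixed vector. For $\eta=-1$, the pair $v,\Theta v$ is
orthonormal, since
$\langle v,\Theta v\rangle=\langle\Theta^2v,\Theta v\rangle=-\langle v,\Theta v\rangle$.
Orthogonal complements of $\Theta$-invariant subspaces are $\Theta$-invariant. Hence $\Vv$ has an
orthonormal basis made of fixed vectors or of such pairs, and matching two such bases gives the
unitary. (ii) In the complex case and for $\tau=1$, apply (i) to $\Vv\cap\Kk_\pm$. For $\tau=-1$,
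$\Theta$ exchanges these two spaces, and any unitary $w:\Vv\cap\Kk_+\to\Vv'\cap\Kk_+$ extends to
$w\oplus\Theta w\Theta^{-1}$.
\hfill $\Box$

\begin{defini}
A closed $\Theta$-invariant subspace $\Ee$ is almost Lagrangian if $\Ee\perp J\Ee$ and
$\Nn=(\Ee\oplus J\Ee)^\perp$ is finite dimensional. The inertia of $\Nn$ is denoted by $n(\Ee)$.
With $Q$ the orthogonal projection onto $\Ee$, the model operator of $\Ee$ is
$$
M_\Ee\;=\;\imath\,(Q-JQJ)\;=\;\diag(\imath,0,-\imath)
\qquad\text{on}\qquad
\Kk\;=\;\Ee\oplus\Nn\oplus J\Ee\;.
$$
\end{defini}

The space $\Nn$ is invariant under $J$ and $\Theta$, and $M_\Ee$ is a skew-adjoint element of
$\FH$. The eigenvectors of $J$ in $\Ee\oplus J\Ee$ are the vectors $v\pm Jv$ with $v\in\Ee$, so
that
\begin{equation}
\label{eq-count}
N_\pm\;=\;\dim(\Ee)\,+\,n_\pm(\Ee)\;.
\end{equation}

\begin{lemma}
\label{lem-models}
Let $\Ee$ be almost Lagrangian.
\begin{enumerate}[{\rm (i)}]
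\item A closed $\Theta$-invariant subspace $\Ee'\subset\Ee$ of finite codimension $k$ is almost
Lagrangian, with $n(\Ee')=n(\Ee)+(k,k)$ and $\Inv(n(\Ee'))=\Inv(n(\Ee))$. Moreover,
$M_\Ee-M_{\Ee'}$ has finite rank.
\item If $\Ee'$ is any almost Lagrangian subspace with $\Inv(n(\Ee'))=\Inv(n(\Ee))$, then $M_\Ee$
and $M_{\Ee'}$ are joined by a path in $\FH$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof.} (i) The space $\Dd=\Ee\ominus\Ee'$ is a sum of blocks, so $k\in\kappa\ZM$.
One has $\Nn'=\Nn\oplus(\Dd\oplus J\Dd)$. The summand $\Dd\oplus J\Dd$ has inertia $(k,k)$, and
the two models agree on its orthogonal complement.

\vspace{.1cm}

(ii) By \eqref{eq-Inv} we may assume $n(\Ee')=n(\Ee)+(k,k)$ with $0\leq k\in\kappa\ZM$. Then
$\dim(\Ee)=\dim(\Ee')+k$ by \eqref{eq-count}. Removing $k/\kappa$ blocks from $\Ee$ changes
$M_\Ee$ by finite rank, so by (i) we may assume $k=0$. Lemma~\ref{lem-blocks} now provides
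unitaries $u:\Ee\to\Ee'$ and $w:\Nn\to\Nn'$ for which $U=u\oplus w\oplus JuJ$ commutes with $J$
and $\Theta$. By construction, $UM_\Ee U^*=M_{\Ee'}$.

It suffices to find a bounded skew-adjoint $L$, commuting with $J$ and $\Theta$, such that $U-e^L$
has finite rank. Indeed, the path $t\in[0,1]\mapsto e^{tL}M_\Ee e^{-tL}$ then lies in $\FH$ and
ends at a finite rank perturbation of $M_{\Ee'}$. Let $\Vv=\Ker(U+\one)$. On $\Vv^\perp$, take the
principal logarithm $L=\log(U)$ given by the spectral theorem. It commutes with $J$, and with
$\Theta$ because $\log(\overline{z})=\overline{\log(z)}$ on $\SM^1\setminus\{-1\}$. On $\Vv$, take
$L=\imath\pi J$ in the complex case and for $\tau=-1$. For $\tau=1$, treat each of
$\Vv\cap\Kk_\pm$ separately. If its dimension is finite, take $L=0$. Otherwise it is a sum of two
copies of one $\Theta$-invariant space by Lemma~\ref{lem-blocks}(i), and one takes
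$L=\pi\left(\begin{smallmatrix}0&-\one\\ \one&0\end{smallmatrix}\right)$.
\hfill $\Box$

\subsection{Triangular form and connected components}
\label{sec-Schur}

The following lemma is the main step.

\begin{lemma}
\label{lem-Schur}
Let $H\in\FH$ and let $\Ee$ be its spectral subspace for $\Im m(z)>0$. Then $\Ee$ is almost
Lagrangian and the forms induced by $J$ on $\Nn$ and $\Ee_\RM$ are isomorphic, so that
$n(\Ee)=\nu(H)$. The segment from $H$ to $M_\Ee$ lies in $\FH$.
\end{lemma}

\noindent {\bf Proof.} Let $P_\pm$ be the Riesz projections for $\pm\Im m(z)>0$. By
\eqref{eq-Riesz}, $\Ee=\Ran(P_+)$ is $\Theta$-invariant and
$$
J\Ee\;=\;\Ran(P_-^*)\;=\;\Ker(P_-)^\perp\;=\;(\Ee+\Ee_\RM)^\perp\;.
$$
Hence $\Ee\perp J\Ee$ and $\Ee\oplus\Nn=\Ee+\Ee_\RM$. The same identity shows that the form of $J$
descends to $(\Ee+\Ee_\RM)/\Ee$. Both $\Nn$ and $\Ee_\RM$ map isomorphically onto this quotient,
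which proves the first claim.

As $H$ leaves $\Ee$ and $\Ee\oplus\Nn$ invariant, one has on $\Ee\oplus\Nn\oplus J\Ee$
$$
(1-t)H+t\,M_\Ee
\;=\;
\begin{pmatrix}
(1-t)H_++\imath t & * & * \\
0 & * & * \\
0 & 0 & (1-t)H_--\imath t
\end{pmatrix}\;.
$$
Here $H_+=H|_\Ee$, while $H_-$ represents the action of $H$ on $\Kk/\Ker(P_-)$ and is thus similar
to $H|_{\Ran(P_-)}$. For $t\in[0,1]$, the first and last diagonal entries therefore have their
spectra in the open upper and lower half-plane respectively. They are invertible after subtraction
of any $\lambda\in\RM$. Since $\dim(\Nn)<\infty$, the whole matrix minus $\lambda$ is a finite
rank perturbation of an invertible triangular matrix, and so is Fredholm.
\hfill $\Box$

\vspace{.2cm}

The subspace $\Ee$ jumps when an eigenvalue reaches the real axis, so it is useful to move the
cut. For $0\leq y<d(H)$, let $\Ee_y(H)$ be the spectral subspace for $\Im m(z)>y$. It is
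$\Theta$-invariant and of finite codimension in $\Ee_0(H)$. Let $M_y(H)$ be its model operator.
Lemmas~\ref{lem-models}(i) and \ref{lem-Schur} give
\begin{equation}
\label{eq-cut}
\Inv(H)\;=\;\Inv\big(n(\Ee_y(H))\big)\;,
\qquad
M_y(H)-M_0(H)\;\text{ has finite rank}\;.
\end{equation}

\begin{lemma}
\label{lem-cont}
The map $(y,H)\mapsto M_y(H)$ is continuous near every point for which the line $\Im m(z)=y$ does
not meet $\sigma(H)$.
\end{lemma}

\noindent {\bf Proof.} Near such a point, the Riesz projection $P$ onto $\Ee_y(H)$ is the integral
of the resolvent over a fixed contour, and is thus continuous. The orthogonal projection onto its
range is given by the classical formula $Q=P(P+P^*-\one)^{-1}$. Indeed, $QP=P$ and $QP^*=Q$ imply
$Q(P+P^*-\one)=P$, and $(P+P^*-\one)^2=\one+|P-P^*|^2$ is invertible.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-main}(i). Given $H\in\FH$, choose $y\in(0,d(H))$ such
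that the line $\Im m(z)=y$ misses $\sigma(H)$. For $H'$ near $H$, the numbers $n_\pm(\Ee_y(H'))$
are the ranks of the projections $\frac12(\one\pm J)(\one+M_y(H')^2)$. These ranks are locally
constant by Lemma~\ref{lem-cont}, and so is $\Inv$ by \eqref{eq-cut}. Conversely, two operators
with the same value of $\Inv$ are joined to their models by Lemma~\ref{lem-Schur}, and the models
are joined by Lemma~\ref{lem-models}(ii).
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark} No assumption on $N_\pm$ was needed. By \eqref{eq-count} and
Lemma~\ref{lem-Schur}, $\FH$ is empty if exactly one of $N_\pm$ is infinite, and
$\Sig=N_+-N_-$ if both are finite. This is Proposition~2 of \cite{SV}.
\hfill $\diamond$

\subsection{Retraction onto the classifying spaces}
\label{sec-retract}

\noindent {\bf Proof} of Theorem~\ref{theo-main}(ii). The jumps of the model are removed by
averaging over the cut:
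$$
M(H)\;=\;\int_0^1 M_{s\,d(H)/2}(H)\;ds\;.
$$
The integrand is a step function with finitely many steps and norm at most $1$. By
\eqref{eq-cut}, $M(H)$ is a skew-adjoint element of $\HM$ differing from $M_0(H)$ by finite rank.
Along any sequence in $\FH$ converging to $H$, the integrands converge for all but finitely many
$s$ by Lemma~\ref{lem-cont}. Hence $M$ is continuous by dominated convergence.

By Lemma~\ref{lem-Schur}, $H_t=(1-t)H+t\,M(H)$ lies in $\FH$ for $t\in[0,1]$. Thus
$\delta=\min_{t\in[0,1]}d(H_t)$ is a positive continuous function of $H$. Set
$R=\frac12(H+H^*)\in\HM$ and $\chi=\min\{1,\|R\|/\delta\}$, and define
\begin{equation}
\label{eq-retraction}
\Phi_t(H)\;=\;H_{t\chi}\,-\,t\,(1-\chi)\,R\;,
\qquad t\in[0,1]\;.
\end{equation}
This is continuous in $(t,H)$, and $\Phi_0(H)=H$. The last term vanishes if $\chi=1$ and has norm
less than $\delta$ if $\chi<1$, so $\Phi_t(H)\in\FH$. The end point
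$\Phi_1(H)=(1-\chi)(H-R)+\chi\,M(H)$ is skew-adjoint. Finally, if $H$ is skew-adjoint, then $R=0$
and $\chi=0$, so that $\Phi_t(H)=H$ for all $t$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-main}(iii). The retract is identified by the same
computation as in \cite{SV}. A skew-adjoint $H$ is $J$-hermitian exactly if it anticommutes with
$J$, that is, if
$$
H\;=\;\imath\begin{pmatrix}0&A^*\\ A&0\end{pmatrix}\;,
\qquad A:\Kk_+\to\Kk_-\;.
$$
Its spectrum is imaginary, so $H\in\Oo$ exactly if $A$ is Fredholm. Then
$\nu(H)=(\dim\Ker(A),\dim\Ker(A^*))$, and in particular $\Sig(H)=\Ind(A)$.

For $\tau=1$, the relation $\Theta H=-H\Theta$ reads $\Theta A=A\Theta$. This means that $A$ is
real for $\eta=1$ and quaternionic for $\eta=-1$. Here and in the complex case, the index lies in
$\kappa\ZM$ by Lemma~\ref{lem-blocks}, and shifts along the blocks of $\Kk_\pm$ realize every such
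value.

For $\tau=-1$, choose an orthonormal basis of $\Kk_+$ and use its image under $\Theta$ as basis of
$\Kk_-$. Then $\Theta(v,w)=(\eta\,\overline{w},\overline{v})$, and the relation reads
$A^t=\eta A$. For $\eta=1$ one can take $A=\one$. For $\eta=-1$, both values of $\Sig_2$ are
attained, by $A=s\oplus s\oplus\cdots$ and $A=0\oplus s\oplus s\oplus\cdots$, where
$s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $0$ acts on $\CM$.
\hfill $\Box$

\section{Components of the gapped $J$-unitaries}
\label{sec-unitaries}

\begin{defini}
Let $\GU$ be the set of invertible $T\in\BM(\Kk)$ with $T^*JT=J$ and $\Theta T=T\Theta$ whose
spectrum on $\SM^1$ consists of isolated eigenvalues of finite algebraic multiplicity. Set
$\Inv(T)=\Inv(\nu(T))$, where $\nu(T)$ is the inertia of the spectral subspace of $\SM^1$. For the
kind $(1,1)$, let $\Sec(T)\in\ZM_2$ be the parity of the algebraic multiplicity of the
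eigenvalue~$1$.
\end{defini}

The signature and the dimension of a non-degenerate form have the same parity, so these are the
invariants of Theorems~2 and 6 in \cite{SV}. The proof of their completeness uses one further
fact: the invertible operators on an infinite dimensional separable real, complex or quaternionic
Hilbert space form a path connected group \cite{Kui}.

\begin{theo}
\label{theo-unitary}
The map $\Inv$, and $\Sec$ for the kind $(1,1)$, are locally constant on $\GU$. If
$N_+=N_-=\infty$, any two elements of $\GU$ with the same invariants are joined by a path in $\GU$.
\end{theo}

\noindent {\bf Proof.} The Riesz projections of $T\in\GU$ satisfy
$P_\Delta^*=JP_{1/\overline{\Delta}}J$ and $\Theta P_\Delta=P_{\overline{\Delta}}\Theta$. As in
Lemma~\ref{lem-Schur}, the spectral subspace $\Ee$ for $|z|>1$ is therefore almost Lagrangian,
$n(\Ee)=\nu(T)$, and $T$ is upper triangular on $\Ee\oplus\Nn\oplus J\Ee$. For small $y>0$, the
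Riesz projection of the annulus $e^{-y}<|z|<e^y$ has finite rank, also for all operators near $T$.
So the proof of local constancy of $\Inv$ applies with $\log|z|$ in place of $\Im m(z)$. For
$\Sec$, note that the total multiplicity of the eigenvalues near $1$ is locally constant, and that
those different from $1$ come in pairs $z,z^{-1}$ of equal multiplicity.

\vspace{.1cm}

Now let $N_\pm=\infty$ and $G=-\imath M_\Ee=\diag(1,0,-1)$. The operators $e^{-tG}Te^{tG}$ lie in
$\GU$ and converge to the block diagonal part of $T$ as $t\to\infty$. This limit is $J$-unitary,
and hence of the form
$$
\diag\big(A,\,B,\,J(A^*)^{-1}J\big)\;.
$$
Here $A$ and $B$ commute with $\Theta$, the spectrum of $A$ lies in $|z|>1$, and $B$ is
$J$-unitary on $\Nn$. Conversely, every such pair $(A,B)$ gives an element of $\GU$. Any two
choices of $A$ can be connected: join them by invertible operators commuting with $\Theta$
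\cite{Kui}, multiply this path by a large constant, and rescale at both ends. Next let $B=V|B|$
be the polar decomposition. Since $J|B|J=|B|^{-1}$, the path $V|B|^t$ consists of $J$-unitaries
commuting with $\Theta$. It joins $B$ to the unitary $V$, which commutes with $J$ and $\Theta$.

Except for the kind $(1,1)$, these $V$ form a connected group, namely
${\rm U}(n_+)\times{\rm U}(n_-)$ in the complex case, ${\rm U}(n_+)$ for $\tau=-1$, and a product
of two compact symplectic groups for the kind $(-1,1)$. Thus $T$ is joined to
$\exp(-\imath M_\Ee)$. As $H\mapsto\exp(-\imath H)$ maps $\FH$ continuously into $\GU$,
Lemma~\ref{lem-models}(ii) concludes the proof in these four cases.

\vspace{.1cm}

For the kind $(1,1)$, one has $V=(V_+,V_-)\in{\rm O}(n_+)\times{\rm O}(n_-)$. Set
$\epsilon=\det(V_-)$, split off a block by writing $\Ee=\Dd\oplus\Ee'$, and choose
$A=e\,(\epsilon\oplus\one)$. Moving the first entry from $\epsilon e$ to $\epsilon$ is a path in
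$\GU$. It replaces $\Ee$ by $\Ee'$ and $V_\pm$ by $V_\pm\oplus\epsilon$, so we may assume
$\det(V_-)=1$. Then $V$ can be deformed either to $\one$ or to the reflection along a unit vector
$v=\Theta v\in\Nn\cap\Kk_+$.

In the first case, $T$ is joined to $\exp(-\imath M_\Ee)$ and $\Sec(T)=\Sig(T)\bmod 2$. In the
second, $T$ is joined to $(-1)\oplus\exp(-\imath M)$ on $\CM v\oplus v^\perp$, where $M$ is a model
operator on $v^\perp$ of signature $\Sig(T)-1$, and $\Sec(T)=\Sig(T)-1\bmod 2$. Conjugation by a
path of real rotations of $\Kk_+$ makes $v$ independent of $T$. The invariants thus decide which
case occurs, and Lemma~\ref{lem-models}(ii), applied on $\Kk$ or on $v^\perp$, supplies the
remaining path.
\hfill $\Box$

\end{document}
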